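\documentclass[fleqn]{amsart}

\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\ISn}{\mathcal{I}(\Sn)}
\newcommand{\supp}{\mathrm{supp}}

\title{Arcs, patterns and Boolean involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hultman and Vorwerk: the
involutions below a given involution $w$ in the Bruhat order on a
symmetric group form a Boolean lattice exactly when $w$ avoids $4321$,
$45312$ and $456123$. The proof treats $2$-cycles as intervals on a
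line and uses nothing about the Bruhat order except the classical rank
criterion. It also shows that in all other cases these involutions do
not even form a lattice.
\end{abstract}

\maketitle

\section{Introduction}
The Bruhat order on the symmetric group $\Sn$ records the inclusions
among the Schubert varieties in a flag variety. Its principal order
ideals can be complicated, but the well-behaved ones are often
recognizable by pattern avoidance. Three results of this kind are the
following.
\begin{itemize}
\item Lakshmibai and Sandhya \cite{LS} proved that the smooth Schubert
varieties are those indexed by permutations avoiding $3412$ and $4231$.
\item Tenner \cite{Tenner} proved that the ideal below a permutation is
a Boolean lattice exactly when the permutation avoids $321$ and $3412$.
\item Gao and H\"anni \cite{GH} described the elements with Boolean
ideals in all finite Weyl groups by means of linear patterns.
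\end{itemize}

The restriction of the Bruhat order to the involutions arises in the
work of Richardson and Springer \cite{RS} on symmetric varieties, and
its combinatorics was developed by Incitti \cite{Incitti} and Hultman
\cite{Hultman}. Given an involution $w\in\Sn$, let $B(w)$ be the poset
of all involutions $u\le w$. Hultman and Vorwerk \cite{HV} found the
counterpart of Tenner's result in this setting.

\begin{theorem}[Hultman and Vorwerk]\label{th:main}
For an involution $w\in\Sn$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $B(w)$ is a Boolean lattice.
\item[(ii)] $B(w)$ is a lattice.
\item[(iii)] None of the patterns $4321$, $45312$, $456123$ occurs in $w$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is the main theorem of \cite{HV}.
Condition (ii) is added there in a remark, by appeal to a theorem of
du Cloux \cite{duCloux}. The only earlier proof that we know is the
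original one. It rests on the theory of reduced expressions for
involutions, including the deletion property, the subword property and
the rank function. These yield a criterion in terms of repeated
letters, which is applied by splitting $w$ into connected components
and constructing an expression for each.

Our aim is a simpler proof, in which none of this is needed. We regard
an involution as a set of intervals on a line and show directly that
sending $u\in B(w)$ to the set of unit intervals that it covers is an
isomorphism onto a Boolean lattice, unless a certain local obstruction
is present. The obstruction rules out (ii) at once. From \cite{HV} we
keep the idea of passing through a condition on pairs of $2$-cycles,
and one direction of the translation into patterns; see Remark
\ref{re:credit}. No result of that paper is assumed.

Section \ref{se:prel} fixes notation and expresses the Bruhat order in
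terms of intervals. Theorem \ref{th:main} is proved in Section
\ref{se:boolean}, and Section \ref{se:twisted} contains a question.

\section{Preliminaries}\label{se:prel}

\subsection{Permutations and patterns}
Write $[n]=\{1,\dots,n\}$, and let $\ISn$ be the set of $w\in\Sn$ whose
square is the identity. An \emph{occurrence} in $w$ of a pattern
$\pi\in\mathfrak{S}_m$ is a sequence of positions $p_1<\dots<p_m$ such
that $w(p_1),\dots,w(p_m)$ are in the same relative order as
$\pi(1),\dots,\pi(m)$. We say that $w$ \emph{contains} $\pi$ if there is
such a sequence, and that it \emph{avoids} $\pi$ otherwise.

\subsection{The Bruhat order}
For $w\in\Sn$, put
\[
r_w(i,j)=|\{a\in[n] : a\le i \text{ and } w(a)\ge j\}|.
\]
The following textbook fact \cite[Theorem 2.1.5]{BB} is the only result
that we use without proof. It may be taken as the definition of the
Bruhat order.

\begin{proposition}[{\bf Rank criterion}]\label{pr:rank}
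For $u,w\in\Sn$, we have $u\le w$ if and only if
$r_u(i,j)\le r_w(i,j)$ for all $i,j\in[n]$. \qed
\end{proposition}

\subsection{Involutions and arcs}
A \emph{segment} is a real interval $[a,b]$ with $a,b\in[n]$ and $a<b$.
A \emph{gap} is a segment of length one. The \emph{arcs} of $w\in\ISn$
are the segments $[a,w(a)]$ with $a<w(a)$. Thus, involutions correspond
bijectively to sets of segments in which \emph{no two share an
endpoint}. Two distinct arcs are \emph{nested} if one contains the
other.

The next lemma is a restatement of a result of Ignatyev
\cite[Theorem 1.10]{Ignatyev}. We include a short proof.

\begin{lemma}[{\bf Arc criterion}]\label{le:arc}
For $u,w\in\ISn$, we have $u\le w$ if and only if every segment lies in
at least as many arcs of $w$ as arcs of $u$.
\end{lemma}

\begin{proof}
If $i<j$, then $r_w(i,j)$ is the number of arcs of $w$ containing
$[i,j]$. Suppose $i\ge j$. Since $w$ is an involution, it maps
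$\{a\le i: w(a)<j\}$ bijectively onto $\{b<j: w(b)\le i\}$. Hence
\[
i-r_w(i,j)=(j-1)-r_w(j-1,i+1),
\]
where the last term is zero if $j=1$ or $i=n$. The same holds for $u$.
So the inequality in Proposition \ref{pr:rank} for $(i,j)$ is either
trivial or equivalent to the one for the segment $[j-1,i+1]$.
\end{proof}

\section{Boolean involutions and pattern avoidance}\label{se:boolean}
The \emph{support} of $w\in\ISn$, denoted $\supp(w)$, is the set of gaps
that lie in some arc of $w$. By the arc criterion, $u\le w$ implies
$\supp(u)\subseteq\supp(w)$. We begin with a fact that holds for every
involution.

\begin{lemma}\label{le:cut}
Let $w\in\ISn$. Every $J\subseteq\supp(w)$ is the support of some
$u\in B(w)$.
\end{lemma}

\begin{proof}
Call a segment a \emph{piece} if it lies in an arc of $w$ and all its
gaps belong to $J$. We claim that no two maximal pieces, with respect
to inclusion, share an endpoint. They cannot share a left endpoint or a
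right endpoint, for then one would contain the other. Suppose that
$[p,k]$ and $[k,q]$ are maximal pieces. An arc of $w$ containing
$[p,k]$ ends at $k$, since otherwise $[p,k+1]$ would be a piece.
Likewise, an arc containing $[k,q]$ begins at $k$. These two arcs share
an endpoint, which is impossible.

The maximal pieces are therefore the arcs of an involution $u$. Every
gap in $J$ is a piece, so $\supp(u)=J$. Assign to each arc of $u$ an arc
of $w$ containing it. Two arcs of $u$ that contain a common segment are
assigned different arcs, since otherwise their union would be a larger
piece. By the arc criterion, $u\le w$.
\end{proof}

\begin{remark}
Lemma \ref{le:cut} is a weak but explicit form of the known fact that a
standard parabolic subgroup has a greatest element below any given
group element; see \cite{BFL}.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
The three conditions of the theorem will all be compared with the
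absence of a \emph{bad gap}, defined below. Without a bad gap, $B(w)$ is
Boolean (Proposition \ref{pr:suff}). With one, it is not a lattice
(Proposition \ref{pr:nec}). Finally, bad gaps are detected by the three
patterns (Proposition \ref{pr:patt}).

\begin{definition}
A gap $[i,i+1]$ is \emph{double} in $w\in\ISn$ if it lies in at least
two arcs of $w$. It is \emph{inner} in $w$ if $[i-1,i+2]$ lies in an arc
of $w$. It is \emph{bad} in $w$ if it is both double and inner.
\end{definition}

We shall use two observations.
\begin{enumerate}
\item[(A)] If $u\le w$, then a gap that is double in $u$ is double in
$w$, and a gap that is inner in $u$ is inner in $w$. This is immediate
from the arc criterion.
\item[(B)] If two arcs of $w$ are nested, or have an integer as a common
interior point, then $w$ has a bad gap. Indeed, write the arcs as
$[a,b]$ and $[c,d]$ with $a<c$. In both cases $c+2\le b$, so $[c,c+1]$
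is bad.
\end{enumerate}

\begin{proposition}[{\bf Sufficiency}]\label{pr:suff}
If $w\in\ISn$ has no bad gap, then $u\mapsto\supp(u)$ is an isomorphism
from $B(w)$ onto the lattice of subsets of $\supp(w)$.
\end{proposition}

\begin{proof}
The map is order-preserving, and it is surjective by Lemma
\ref{le:cut}. To prove injectivity, let $u,v\in B(w)$ have the same
support.

We claim that each arc $[a,b]$ of $u$ lies in an arc of $v$. Among the
arcs of $v$ containing $[a,a+1]$, choose $[c,d]$ with $d$ largest, and
suppose that $d<b$. Then $[d,d+1]\in\supp(u)$, so this gap lies in an
arc $[c',d']$ of $v$. We have $c'>a$ by the choice of $d$, and $c'<d$
because $d$ is already an endpoint of $[c,d]$. Thus
\[
c\le a<c'<d<b.
\]
The gap $[c',c'+1]$ is therefore double in $v$ and inner in $u$. By (A),
it is bad in $w$. This contradiction proves the claim.

By the claim and its symmetric version, each arc of $u$ lies in an arc
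of $v$, which in turn lies in an arc of $u$. By (A) and (B), $u$ has no
nested arcs, so these three arcs coincide. Every arc of $u$ is thus an
arc of $v$, and symmetry gives $u=v$.

Finally, let $u,v\in B(w)$ satisfy $\supp(u)\subseteq\supp(v)$. Lemma
\ref{le:cut} provides $u'\le v$ with $\supp(u')=\supp(u)$, and $u'=u$ by
injectivity. Hence the inverse map is order-preserving too.
\end{proof}

\begin{example}
The involution $w=426153$ has arcs $[1,4]$ and $[3,6]$. Its only double
gap is $[3,4]$, and its inner gaps are $[2,3]$ and $[4,5]$. So $B(w)$ is
a Boolean lattice of rank five. Removing $[1,2]$, $[2,3]$ or $[3,4]$
from the support gives the involution $(2,4)(3,6)$, $(1,2)(3,6)$ or
$(1,3)(4,6)$, respectively.
\end{example}

\begin{proposition}[{\bf Necessity}]\label{pr:nec}
If $w\in\ISn$ has a bad gap, then $B(w)$ is not a lattice.
\end{proposition}

\begin{proof}
Let $[i,i+1]$ be bad, and consider the involutions
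\[
s=(i-1,i+1),\qquad t=(i,i+2),\qquad x=(i-1,i+2),\qquad y=st.
\]
By the arc criterion, $s,t\le x\le w$ and $s,t\le y\le w$. Suppose that
$s$ and $t$ have a join $z$ in $B(w)$. Then $z$ has an arc containing
$[i-1,i+1]$ and an arc containing $[i,i+2]$. If these arcs are
different, then $[i,i+1]$ is double in $z$; if they are equal, it is
inner in $z$. But this gap is not double in $x$ and not inner in $y$.
Since $z\le x$ and $z\le y$, both cases contradict (A).
\end{proof}

\begin{proposition}[{\bf Patterns}]\label{pr:patt}
An involution $w$ has a bad gap if and only if it contains $4321$,
$45312$ or $456123$.
\end{proposition}

\begin{proof}
``$\Rightarrow$''. The endpoints of two nested arcs form an occurrence
of $4321$, so assume that no two arcs are nested. Let $[i,i+1]$ be bad.
Choose an arc $P\supseteq[i-1,i+2]$ and another arc
$Q\supseteq[i,i+1]$. Since $Q\not\subseteq P$, some $k\in\{i,i+1\}$ is
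interior to $Q$, and it is also interior to $P$. The arcs containing $k$
have all their left endpoints before all their right endpoints. As
there is no nesting, they end in the order in which they begin. If
$w(k)=k$, then $k$ and the endpoints of $P$ and $Q$ form an occurrence
of $45312$. Otherwise $k$ is an endpoint of a third arc, and the
endpoints of the three arcs form an occurrence of $456123$.

``$\Leftarrow$''. We verify the hypothesis of (B). First, let
$p_1<\dots<p_4$ be an occurrence of $4321$. If $w(p_2)>p_2$, then
$[p_1,w(p_1)]$ and $[p_2,w(p_2)]$ are nested arcs. Otherwise
$w(p_3)<w(p_2)\le p_2<p_3$, and $[w(p_3),p_3]$ and $[w(p_4),p_4]$ are
nested arcs.

Next, let $p_1<\dots<p_5$ be the first five positions of an occurrence
of $45312$ or of $456123$. For either pattern,
\[
w(p_4)<w(p_5)<w(p_1)<w(p_2).
\]
If $w(p_1)>p_3$, then $p_3$ is interior to the arcs $[p_1,w(p_1)]$ and
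$[p_2,w(p_2)]$. Otherwise it is interior to the arcs $[w(p_4),p_4]$ and
$[w(p_5),p_5]$.
\end{proof}

Propositions \ref{pr:patt} and \ref{pr:suff} give
(iii)$\Rightarrow$(i), the implication (i)$\Rightarrow$(ii) is trivial,
and Propositions \ref{pr:nec} and \ref{pr:patt} give
(ii)$\Rightarrow$(iii). This proves Theorem \ref{th:main}.

\begin{remark}\label{re:credit}
By the arc criterion, $[i,i+1]$ is bad in $w$ exactly when
$w\ge(i-1,i+2)(i,i+1)$. Hultman and Vorwerk \cite[Section 3]{HV} already
identified these elements as the minimal obstructions, and having a bad
gap is equivalent to having what they call a long-crossing pair. The
direction ``$\Rightarrow$'' of Proposition \ref{pr:patt} and the
treatment of $4321$ in the converse follow their argument. What differs
here is the direct analysis of $B(w)$ in Lemma \ref{le:cut} and
Propositions \ref{pr:suff} and \ref{pr:nec}, together with the common
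treatment of the two longer patterns.
\end{remark}

\section{Twisted involutions}\label{se:twisted}
Let $w_0\in\Sn$ be the reverse permutation. A permutation $v$ is a
\emph{twisted involution} if $vw_0$ is an involution. Answering a
question from \cite{HV}, Meng \cite{Meng} characterized the twisted
involutions with Boolean principal order ideals by a list of nineteen
forbidden patterns. Multiplication by $w_0$ reverses the Bruhat order,
so these ideals are dual to principal order filters in $\ISn$, to which
the arc criterion also applies.

\begin{problem}
Is there a local condition on arcs, comparable to the absence of bad
gaps, that leads to an equally short proof of Meng's theorem?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BFL} S. C. Billey, C. K. Fan and J. Losonczy,
\emph{The parabolic map}, J. Algebra \textbf{214} (1999), 1--7.

\bibitem{BB} A. Bj\"orner and F. Brenti,
\emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics,
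vol.~231, Springer, New York, 2005.

\bibitem{duCloux} F. du Cloux,
\emph{An abstract model for Bruhat intervals}, European J. Combin.
\textbf{21} (2000), 197--222.

\bibitem{GH} Y. Gao and K. H\"anni,
\emph{Boolean elements in the Bruhat order}, arXiv:2007.08490.

\bibitem{Hultman} A. Hultman,
\emph{The combinatorics of twisted involutions in Coxeter groups},
Trans. Amer. Math. Soc. \textbf{359} (2007), 2787--2798.

\bibitem{HV} A. Hultman and K. Vorwerk,
\emph{Pattern avoidance and Boolean elements in the Bruhat order on
involutions}, J. Algebraic Combin. \textbf{30} (2009), 87--102.
Preprint version: \emph{Pattern avoidance and the Bruhat order on
involutions}, arXiv:0711.2223.

\bibitem{Ignatyev} M. V. Ignatyev,
\emph{Combinatorics of $B$-orbits and Bruhat--Chevalley order on
involutions}, Transform. Groups \textbf{17} (2012), 747--780;
arXiv:1101.2189.

\bibitem{Incitti} F. Incitti,
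\emph{The Bruhat order on the involutions of the symmetric group},
J. Algebraic Combin. \textbf{20} (2004), 243--261.

\bibitem{LS} V. Lakshmibai and B. Sandhya,
\emph{Criterion for smoothness of Schubert varieties in $Sl(n)/B$},
Proc. Indian Acad. Sci. Math. Sci. \textbf{100} (1990), 45--52.

\bibitem{Meng} D. Meng,
\emph{Boolean elements in the Bruhat order on twisted involutions},
Involve \textbf{5} (2012), 339--348.

\bibitem{RS} R. W. Richardson and T. A. Springer,
\emph{The Bruhat order on symmetric varieties}, Geom. Dedicata
\textbf{35} (1990), 389--436.

\bibitem{Tenner} B. E. Tenner,
\emph{Pattern avoidance and the Bruhat order}, J. Combin. Theory Ser.~A
\textbf{114} (2007), 888--905.

\end{thebibliography}

\end{document}
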